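\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mg}{\mathfrak{M}^{\bullet}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\soc}{soc}

\title{Homomorphisms between local Weyl modules\\
over quantum loop algebras of type $\mathsf{ADE}$}
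\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the quantum loop algebra of any simple Lie algebra of type $\mathsf{ADE}$,
we determine all homomorphisms between local Weyl modules.
The space of homomorphisms is one-dimensional if the highest monomial of the source
is at most that of the target in Nakajima's order, and is zero otherwise.
Every non-zero homomorphism is injective.
This is an analogue of the theorems of Verma and Bernstein-Gelfand-Gelfand,
and it extends results of Brito-Chari from type $\mathsf{A}$ to types $\mathsf{D}$ and $\mathsf{E}$.
The proof is uniform and uses the topology of graded quiver varieties.
As applications, we compute the socle of every local Weyl module
and prove a monotonicity theorem for the local intersection cohomology
of graded quiver varieties and of orbit closures of Dynkin quivers.
\end{abstract}

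\section{Introduction}

Let $\g$ be a complex simple Lie algebra.
The homomorphisms between Verma modules over $\g$ are described by two classical theorems.
Verma \cite{Ver68} proved that a non-zero homomorphism is injective and unique up to a scalar.
Bernstein-Gelfand-Gelfand \cite{BGG71} characterized its existence
by a partial order on the highest weights.

In the category of finite-dimensional modules over the quantum loop algebra $U_q(L\g)$,
the universal highest weight objects are the local Weyl modules $\Delta(m)$
of Chari-Pressley \cite{CP01}, also called standard modules.
They are labeled by the dominant monomials $m$, which carry a partial order $\le$
introduced by Nakajima.
When $\g$ is of type $\mathsf{ADE}$, Nakajima \cite{Nak01, Nak04} computed their
composition multiplicities in terms of the intersection cohomology of graded quiver varieties.
These multiplicities are often greater than one, and they do not determine the homomorphisms.
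Verma's argument does not apply either, because it uses the fact that
a Verma module is free of rank one over a domain.

For $\g$ of type $\mathsf{A}$, the homomorphisms were studied by Brito-Chari \cite{BC25}.
They determined the dominant $\ell$-weights of $\Delta(m)$,
proved that the space of homomorphisms between two local Weyl modules has dimension at most one,
decided when it is non-zero, and described the socle of $\Delta(m)$.
To our knowledge, the problem has remained open in types $\mathsf{D}$ and $\mathsf{E}$.
In this paper we solve it for all simply-laced types at once.

\begin{Thm}[= Theorem~\ref{Thm:main} + Corollary~\ref{Cor:socle}]
\label{Thm:intro}
Let $\g$ be of type $\mathsf{ADE}$ and let $q \in \C^\times$ not be a root of unity.
For any dominant monomials $m$ and $m'$, we have
$$
\dim \Hom_{U_q(L\g)}(\Delta(m'), \Delta(m)) =
\begin{cases}
1 & \text{if $m' \le m$},\\
0 & \text{otherwise},
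\end{cases}
$$
and every non-zero homomorphism $\Delta(m') \to \Delta(m)$ is injective.
The socle of $\Delta(m)$ is the direct sum of the modules $\Delta(n)$, each taken once,
where $n$ runs over the minimal dominant monomials with $n \le m$.
\end{Thm}

Both the uniqueness and the injectivity come from a property of
the commutative subalgebra $U_q^0$ generated by the Drinfeld-Cartan generators.
Its generalized eigenspaces in $\Delta(m)$ can be arbitrarily large,
but its eigenspaces are lines.

\begin{Thm}[= Theorem~\ref{Thm:eigen}]
\label{Thm:introeigen}
Every joint eigenspace of $U_q^0$ in $\Delta(m)$ has dimension at most one.
The image of $U_q^0$ in $\End_\C(\Delta(m))$ is a maximal commutative subalgebra,
of dimension $\dim \Delta(m)$.
\end{Thm}

Let us outline the proof.
All the modules $\Delta(m')$ with $m' \le m$ are realized on the homology of the fibers
of a single proper morphism $\pi : \Mg(W) \to \Mg_0(W)$ of graded quiver varieties.
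The module $\Delta(m)$ is the homology of the central fiber,
which is also that of the total space.
Thus the inclusion of a fiber gives a homomorphism $\Delta(m') \to \Delta(m)$.
Using the Kirwan surjectivity theorem of McGerty-Nevins \cite{MN18},
we show that every eigenvector of $U_q^0$ is a multiple of the class of a point.
Such a class cannot vanish in the total space, and the injectivity follows.

The argument also gives a geometric result.
The local intersection cohomology of a stratum closure in $\Mg_0(W)$ can only grow,
degree by degree, when the point moves to a smaller stratum (Theorem~\ref{Thm:mono}).
For Schubert varieties this is a theorem of Irving \cite{Irv88} and Braden-MacPherson \cite{BM01}.
Through Hernandez-Leclerc's isomorphism \cite{HL15},
our result applies to the orbit closures of every Dynkin quiver (Corollary~\ref{Cor:Dynkin}).

Several of our ingredients have precedents.
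Mukhin-Tarasov-Varchenko \cite{MTV09} proved a statement parallel to
Theorem~\ref{Thm:introeigen} for the Bethe algebra of the $\mathfrak{gl}_N$ Gaudin model,
by identifying a space of states with the dual of a regular representation.
The relation between Kirwan surjectivity and the connectedness of graded quiver varieties
appears in \cite{KTWWY19}.
Solleveld \cite{Sol23} obtained homomorphisms between standard modules over graded Hecke algebras
from closure relations among orbits,
and specialization maps in the cohomology of quiver Grassmannians are studied in \cite{CEFF22}.

The restriction on $\g$ is needed:
the existence statement of Theorem~\ref{Thm:intro} is false in type $\mathsf{B}_2$
(Remark~\ref{Rem:B2}).
We do not know whether the bound $\dim \Hom \le 1$ holds in the non-simply-laced types.

In Section~\ref{Sec:pre}, we review local Weyl modules and their geometric realization.
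Section~\ref{Sec:eigen} is devoted to Theorem~\ref{Thm:introeigen}.
In Section~\ref{Sec:hom}, we prove Theorem~\ref{Thm:intro} and give the applications.

\paragraph{Convention.}
Varieties and vector spaces are over $\C$.
The symbols $H_*$ and $H^*$ denote singular homology and cohomology with complex coefficients,
and $H^{\mathrm{BM}}_*$ denotes Borel-Moore homology.
All $U_q(L\g)$-modules are finite-dimensional and of type $1$.

\section{Local Weyl modules and graded quiver varieties}
\label{Sec:pre}

\subsection{Local Weyl modules}

We fix a simple Lie algebra $\g$ of type $\mathsf{ADE}$ and a number $q \in \C^\times$
which is not a root of unity.
Let $I$ be the set of vertices of the Dynkin diagram, and write $i \sim j$ if $i$ and $j$ are adjacent.
The quantum loop algebra $U_q = U_q(L\g)$ has Drinfeld generators
$x^{\pm}_{i,r}$, $k_i^{\pm 1}$, $h_{i,s}$ with $i \in I$, $r \in \Z$ and $s \in \Z \setminus \{0\}$.
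Let $U_q^0$ be the commutative subalgebra generated by the $k_i^{\pm1}$ and the $h_{i,s}$.
We put $[s] := (q^s - q^{-s})/(q - q^{-1})$, which is non-zero for $s \ne 0$.

Let $\cM$ be the group of Laurent monomials in variables $Y_{i,a}$, $(i,a) \in I \times \C^\times$.
A monomial $n = \prod Y_{i,a}^{u_{i,a}}$ defines a character $\chi_n$ of $U_q^0$ by
$$
\chi_n(k_i) = q^{\sum_a u_{i,a}}, \qquad
\chi_n(h_{i,s}) = \frac{[s]}{s} \sum_a u_{i,a} a^s,
$$
and distinct monomials define distinct characters.
Every $U_q$-module $M$ is the direct sum of its generalized eigenspaces $M_n$
for the characters $\chi_n$ \cite{FR99}.
We call $n$ an $\ell$-weight of $M$ if $M_n \ne 0$.
A monomial is dominant if all its exponents are non-negative.
We denote the set of dominant monomials by $\cM^+$.
The monomials
$$
A_{i,a} := Y_{i,aq} Y_{i,aq^{-1}} \prod_{j \sim i} Y_{j,a}^{-1}
$$
are multiplicatively independent.
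We write $n \le m$ if $m n^{-1}$ is a product of non-negative powers of the $A_{i,a}$.

An $\ell$-highest weight vector of $\ell$-weight $m$ is a non-zero vector
which is annihilated by all $x^+_{i,r}$ and on which $U_q^0$ acts by $\chi_m$.
For $m \in \cM^+$, the local Weyl module $\Delta(m)$ is the universal finite-dimensional module
generated by such a vector \cite{CP01}.
Its $\ell$-weights are $\le m$, and $\dim \Delta(m)_m = 1$.
It has a unique simple quotient $L(m)$, and every simple module is of this form.

\subsection{Graded quiver varieties}
\label{Ssec:quiver}

The facts in this subsection are taken from \cite[Sections 2--4]{Nak01};
see also \cite{Nak04, KQ14}.

Let $V$ and $W$ be finite-dimensional $(I \times \C^\times)$-graded vector spaces.
We put $v_{i,a} := \dim V_{i,a}$, $w_{i,a} := \dim W_{i,a}$ and
$$
Y^W A^{-V} := \prod_{i,a} Y_{i,a}^{w_{i,a}} A_{i,a}^{-v_{i,a}}.
$$
The exponent of $Y_{i,a}$ in this monomial is
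\begin{equation}
\label{Eq:u}
u_{i,a} = w_{i,a} + \sum_{j \sim i} v_{j,a} - v_{i,aq} - v_{i,aq^{-1}}.
\end{equation}
Consider the triples $(B, \alpha, \beta)$ of families of linear maps
$$
B : V_{i,a} \to V_{j,aq^{-1}} \ \ (i \sim j), \qquad
\alpha : W_{i,a} \to V_{i,aq^{-1}}, \qquad
\beta : V_{i,a} \to W_{i,aq^{-1}}.
$$
Fix signs $\varepsilon(i,j) = -\varepsilon(j,i)$ for $i \sim j$.
For each $(i,a)$, a triple gives a sequence
\begin{equation}
\label{Eq:complex}
V_{i,aq} \xrightarrow{\ \sigma_{i,a}\ }
W_{i,a} \oplus \bigoplus_{j \sim i} V_{j,a}
\xrightarrow{\ \tau_{i,a}\ } V_{i,aq^{-1}},
\end{equation}
where $\sigma_{i,a}$ has components $\beta$ and $B$,
and $\tau_{i,a}$ has components $\alpha$ and $\varepsilon(i,j) B$.
We always impose the relations $\tau_{i,a} \sigma_{i,a} = 0$.
We say that a triple is \emph{stable} if all $\sigma_{i,a}$ are injective,
and \emph{regular} if moreover all $\tau_{i,a}$ are surjective.
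Since $q$ is not a root of unity, all sufficiently long compositions of the maps $B$ vanish.
Hence these conditions agree with the usual ones:
a triple is stable if $\Ker \beta$ contains no non-zero $B$-invariant subspace,
and regular if moreover no proper $B$-invariant subspace contains $\Ima \alpha$.

The group $G_V := \prod GL(V_{i,a})$ acts freely on the set of stable triples.
The quotient $\Mg(V,W)$ is either empty or a smooth quasi-projective variety of pure dimension
\begin{equation}
\label{Eq:dim}
d(V,W) = \sum_{i,a} v_{i,a} \Bigl( w_{i,aq} + w_{i,aq^{-1}}
+ \sum_{j \sim i} v_{j,aq^{-1}} - v_{i,a} - v_{i,aq^{-2}} \Bigr).
\end{equation}
The spaces $V_{i,a}$ descend to the tautological bundles $\cV_{i,a}$ on $\Mg(V,W)$.
The sequence (\ref{Eq:complex}) defines a class of rank $u_{i,a}$ in $K$-theory:
\begin{equation}
\label{Eq:C}
C_{i,a} := w_{i,a} + \sum_{j \sim i} [\cV_{j,a}] - [\cV_{i,aq}] - [\cV_{i,aq^{-1}}].
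\end{equation}

Let $\Mg(W)$ be the disjoint union of the $\Mg(V,W)$ over the isomorphism classes of $V$.
Only finitely many of them are non-empty.
Let $\Mg_0(W)$ be the union over $V$ of the affine quotients by $G_V$ of the varieties of all triples.
It is an affine variety with an origin $0$, and there is a projective morphism
$$
\pi : \Mg(W) \to \Mg_0(W).
$$
The scaling of triples contracts $\Mg_0(W)$ to the origin.
As a consequence, the inclusion of the central fiber induces an isomorphism
\begin{equation}
\label{Eq:retract}
H_*(\pi^{-1}(0)) \xrightarrow{\ \cong\ } H_*(\Mg(W)).
\end{equation}

For $n = Y^W A^{-V}$, let $\OO_n \subset \Mg_0(W)$ be the image of the
regular points of $\Mg(V,W)$. It is empty unless $n$ is dominant.
The sets $\OO_n$ are locally closed and form a partition of $\Mg_0(W)$.
The restriction of $\pi$ to $\Mg(V,W)$ is an isomorphism over $\OO_n$.

\begin{Thm}[Transversal slices, {\cite[Theorem 3.3.2]{Nak01}}, \cite{KQ14}]
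\label{Thm:slice}
Let $x \in \OO_n$ with $n = Y^W A^{-V}$, and choose $W'$ with $Y^{W'} = n$.
Over an analytic neighborhood of $x$, the morphism $\pi$ is isomorphic to the product of
the identity of $\OO_n$ near $x$ with the morphism $\Mg(W') \to \Mg_0(W')$ near $0$.
The isomorphism matches $\Mg(V \oplus V', W)$ with $\Mg(V',W')$.
\end{Thm}

\subsection{Nakajima's realization}

Let $Z := \Mg(W) \times_{\Mg_0(W)} \Mg(W)$.
The convolution product makes $H^{\mathrm{BM}}_*(Z)$ an algebra.
For each $x \in \Mg_0(W)$, this algebra acts on
$$
M_x := H_*(\pi^{-1}(x)) = \bigoplus_V H_*\bigl(\pi^{-1}(x) \cap \Mg(V,W)\bigr).
$$
For $i \in I$ and $s \ne 0$, we define
\begin{equation}
\label{Eq:eta}
\eta_{i,s} := \sum_{a \in \C^\times} \sum_{k \ge 0} a^s s^k \, \ch_k(C_{i,a})
\ \in H^*(\Mg(V,W)),
\end{equation}
where $\ch_k$ is the component of degree $2k$ of the Chern character. The sum is finite.

\begin{Thm}[Nakajima {\cite[Sections 9, 13 and 14]{Nak01}}]
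\label{Thm:Nakajima}
There is an algebra homomorphism $U_q \to H^{\mathrm{BM}}_*(Z)$ with the following properties.
\begin{enumerate}
\item On $H_*(\pi^{-1}(x) \cap \Mg(V,W))$, the element $k_i$ acts by the scalar
$q^{\sum_a u_{i,a}}$, and $h_{i,s}$ acts by the cap product with $([s]/s)\, \eta_{i,s}$.
\item If $x \in \OO_n$, then $M_x$ is generated by an $\ell$-highest weight vector of $\ell$-weight $n$.
\item The module $M_0$ is isomorphic to $\Delta(Y^W)$.
\end{enumerate}
\end{Thm}

Part (1) is the logarithm of Nakajima's formula for the Cartan currents,
written in terms of the Chern character.
Part (3) is the identification of standard modules with local Weyl modules.
Both are ordered tensor products of the same fundamental modules \cite{VV02, CM05}.

The component of degree zero of $\eta_{i,s}$ is $\sum_a u_{i,a} a^s$,
and its other components are nilpotent. Hence (1) gives
\begin{equation}
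\label{Eq:lweight}
(M_x)_n = H_*\bigl(\pi^{-1}(x) \cap \Mg(V,W)\bigr) \qquad \text{for } n = Y^W A^{-V}.
\end{equation}
It also shows that the class of any point of $\pi^{-1}(x) \cap \Mg(V,W)$
is an eigenvector of $U_q^0$ with character $\chi_n$.

\begin{Cor}
\label{Cor:fiber}
If $x \in \OO_n$, then $M_x \cong \Delta(n)$.
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:Nakajima}~(2), the module $M_x$ is a quotient of $\Delta(n)$.
By Theorem~\ref{Thm:slice}, the fiber $\pi^{-1}(x)$ is isomorphic to the central fiber of $\Mg(W')$,
where $Y^{W'} = n$.
Theorem~\ref{Thm:Nakajima}~(3) for $W'$ then gives $\dim M_x = \dim \Delta(n)$.
\end{proof}

\section{Eigenvectors of the Drinfeld-Cartan subalgebra}
\label{Sec:eigen}

\subsection{Tautological classes}

If we forget the $\C^\times$-gradings in Subsection~\ref{Ssec:quiver}
and use the usual stability condition, we obtain the ordinary quiver variety $\M$
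attached to the spaces $V_i = \bigoplus_a V_{i,a}$ and $W_i = \bigoplus_a W_{i,a}$.
It is smooth and carries tautological bundles $\cV_i$.

\begin{Thm}[McGerty-Nevins \cite{MN18}]
\label{Thm:MN}
The algebra $H^*(\M)$ is generated by the Chern classes of the bundles $\cV_i$, $i \in I$.
\end{Thm}

We pass to the graded quiver varieties by localization.

\begin{Prop}
\label{Prop:Kirwan}
The algebra $H^*(\Mg(V,W))$ is generated by the Chern classes of the bundles $\cV_{i,a}$.
In particular, $\Mg(V,W)$ is irreducible if it is non-empty.
\end{Prop}

\begin{proof}
The maps $B$, $\alpha$, $\beta$ preserve the class of $a$ in $\C^\times/q^{\Z}$.
Hence $\Mg(V,W)$ is a product over these classes.
By the K\"unneth formula and a rescaling of the labels,
we may assume that $V$ and $W$ are supported on $I \times q^{\Z}$.

Let $T = \C^\times$ act on $\M$ by combining the scaling of triples with the cocharacter
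of $\prod GL(W_i)$ defined by the grading $W_i = \bigoplus_{p} W_{i,q^p}$.
Then $\Mg(V,W)$ is a union of connected components of $\M^T$.
The bundles $\cV_i$ are $T$-equivariant, and the bundles $\cV_{i,q^p}$
are the weight subbundles of their restrictions to $\Mg(V,W)$ \cite[Section 4.1]{Nak01}.

Write $H_T^*(\mathrm{pt}) = \C[t]$.
By Theorem~\ref{Thm:MN}, the space $H^*(\M)$ has a basis consisting of monomials
in the Chern classes of the $\cV_i$.
By the Leray-Hirsch theorem, the same monomials in the equivariant Chern classes
form a $\C[t]$-basis of $H_T^*(\M)$.
The localization theorem gives an isomorphism
$$
H_T^*(\M)[t^{-1}] \xrightarrow{\ \cong\ } H^*(\M^T) \otimes \C[t^{\pm 1}].
$$
Restricting to $\Mg(V,W)$ and setting $t = 1$, we obtain a surjective algebra homomorphism
$H_T^*(\M)[t^{-1}] \to H^*(\Mg(V,W))$.
It sends each equivariant Chern class of $\cV_i$ to a polynomial
in the Chern classes of the $\cV_{i,q^p}$. This proves the first assertion.

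It follows that $H^0(\Mg(V,W))$ is spanned by $1$.
A non-empty smooth connected variety is irreducible.
\end{proof}

\begin{Lem}
\label{Lem:generate}
The algebra $H^*(\Mg(V,W))$ is generated by the classes $\eta_{i,s}$ with $i \in I$ and $s \ge 1$.
\end{Lem}

\begin{proof}
Let $R'$ be the subalgebra generated by these classes.
The functions $s \mapsto a^s s^k$ on $\Z_{\ge 1}$, for distinct pairs $(a,k)$, are linearly independent.
By (\ref{Eq:eta}), each $\ch_k(C_{i,a})$ is therefore a linear combination of the $\eta_{i,s}$,
so it belongs to $R'$.
For $k \ge 1$, the definition (\ref{Eq:C}) gives
$$
\ch_k(\cV_{i,aq}) = \sum_{j \sim i} \ch_k(\cV_{j,a}) - \ch_k(\cV_{i,aq^{-1}}) - \ch_k(C_{i,a}).
$$
Fix $a \in \C^\times$. Since $q$ is not a root of unity, we have $V_{i,aq^p} = 0$ for all $i$ when $p \ll 0$.
By induction on $p$, we get $\ch_k(\cV_{i,aq^p}) \in R'$ for all $i$ and $p$.
The Chern classes are polynomials in the components of the Chern character,
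so Proposition~\ref{Prop:Kirwan} completes the proof.
\end{proof}

\subsection{Uniqueness of eigenvectors}

\begin{Thm}
\label{Thm:eigen}
Let $m \in \cM^+$.
\begin{enumerate}
\item For each $\ell$-weight $n$ of $\Delta(m)$, the space of vectors of $\Delta(m)$
on which $U_q^0$ acts by $\chi_n$ is one-dimensional.
\item The image of $U_q^0$ in $\End_\C(\Delta(m))$ is a maximal commutative subalgebra,
of dimension $\dim \Delta(m)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Choose $W$ with $Y^W = m$ and identify $\Delta(m)$ with $M_0$.
Let $n = Y^W A^{-V}$ be an $\ell$-weight and put $R_n := H^*(\Mg(V,W))$.
By Proposition~\ref{Prop:Kirwan}, this is a commutative local algebra.
Its maximal ideal $R_n^+$ is spanned by the classes of positive degree.
By (\ref{Eq:retract}) and (\ref{Eq:lweight}), we have
$$
\Delta(m)_n \cong H_*(\Mg(V,W)) \cong \Hom_\C(R_n, \C).
$$
These isomorphisms take the cap product to the dual of the regular action of $R_n$.
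This action is faithful.
By Theorem~\ref{Thm:Nakajima}~(1) and Lemma~\ref{Lem:generate},
the image of $U_q^0$ in $\End_\C(\Delta(m)_n)$ is exactly $R_n$.
Hence $U_q^0$ acts by scalars on a vector of $\Delta(m)_n$
if and only if this vector is annihilated by $R_n^+$.
These vectors form the line $\Hom_\C(R_n/R_n^+, \C)$. This proves (1).

Since the characters $\chi_n$ are distinct, the image of $U_q^0$ in $\End_\C(\Delta(m))$
is $R := \prod_n R_n$, and $\Delta(m) \cong \Hom_\C(R, \C)$ as an $R$-module.
Thus $\dim R = \dim \Delta(m)$ and $\End_R(\Delta(m)) = R$. This proves (2).
\end{proof}

\section{Homomorphisms between local Weyl modules}
\label{Sec:hom}

Throughout this section, we fix $m \in \cM^+$ and a graded space $W$ with $Y^W = m$.

\subsection{Existence of regular points}

We first check that every dominant monomial below $m$ labels a non-empty stratum.
For the monomials which are known to be $\ell$-weights of $\Delta(m)$,
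this is contained in \cite[Theorem 14.3.2]{Nak01}.
We give a direct proof which does not need that assumption.

\begin{Prop}
\label{Prop:regular}
If $n \in \cM^+$ and $n \le m$, then $\OO_n \ne \emptyset$.
\end{Prop}

\begin{proof}
Write $n = Y^W A^{-V}$. By assumption, all the integers $u_{i,a}$ in (\ref{Eq:u}) are non-negative.

First we construct a stable triple with $\alpha = 0$.
We work in each class of $\C^\times/q^\Z$, in the order of increasing powers of $q$.
Suppose that the maps starting from $V_{j,aq^p}$ have been defined for all $j \in I$ and $p \le 0$.
Then $\tau_{i,a}$ is defined, and
$$
\dim \Ker \tau_{i,a} \ge w_{i,a} + \sum_{j \sim i} v_{j,a} - v_{i,aq^{-1}}
= u_{i,a} + v_{i,aq} \ge v_{i,aq}.
$$
Choose an injection $\sigma_{i,a} : V_{i,aq} \to \Ker \tau_{i,a}$.
Its components define the maps starting from $V_{i,aq}$.
This induction shows that $\Mg(V,W) \ne \emptyset$.

Next we bound the dimension of the set of non-regular points.
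For $(i,a)$ with $V_{i,a} \ne 0$, let $S_{i,a} \subset \Mg(V,W)$ be the locus where
$\tau_{i,aq}$ is not surjective and $\tau_{i,aq^{-1}}$ is surjective.
The targets of these two maps are $V_{i,a}$ and $V_{i,aq^{-2}}$ respectively.
Since $V_{i,aq^{-2p}} = 0$ for $p \gg 0$, every non-regular point lies in some $S_{i,a}$.

Take a point $y \in S_{i,a}$.
Let $V' \subset V$ be a graded hyperplane obtained by replacing $V_{i,a}$
with a hyperplane which contains $\Ima \tau_{i,aq}$.
The triple restricts to $V'$ and gives a point $y' \in \Mg(V',W)$.
The map $\tau := \tau_{i,aq^{-1}}$ is the same for $y$ and $y'$.
Let $\sigma'$ denote the map $\sigma_{i,aq^{-1}}$ of $y'$.
For $e \in V_{i,a} \setminus V'_{i,a}$, the vector $\sigma_{i,aq^{-1}}(e)$ spans a line in
$\Ker \tau / \Ima \sigma'$, and $y$ is determined by $y'$ and this line.
Conversely, any point of $\Mg(V',W)$ together with such a line defines a point of $\Mg(V,W)$.

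On the open subset of $\Mg(V',W)$ where $\tau$ is surjective,
the spaces $\Ker \tau / \Ima \sigma'$ form a vector bundle of rank $u_{i,aq^{-1}} + 1$.
We have seen that $S_{i,a}$ lies in the image of the associated projective bundle. Therefore
$$
\dim S_{i,a} \le d(V',W) + u_{i,aq^{-1}}.
$$
On the other hand, (\ref{Eq:dim}) and (\ref{Eq:u}) give
\begin{align*}
d(V,W) - d(V',W)
&= w_{i,aq} + w_{i,aq^{-1}} + \sum_{j \sim i} (v_{j,aq} + v_{j,aq^{-1}}) \\
&\qquad - (2v_{i,a} - 1) - v_{i,aq^2} - v_{i,aq^{-2}} \\
&= u_{i,aq} + u_{i,aq^{-1}} + 1.
\end{align*}
Thus $S_{i,a}$ has codimension at least $u_{i,aq} + 1 > 0$.
The finitely many sets $S_{i,a}$ cannot cover $\Mg(V,W)$, so a regular point exists.
\end{proof}

\subsection{The specialization maps}

For $x \in \Mg_0(W)$, we define a linear map
$$
\mathrm{sp}_x : M_x = H_*(\pi^{-1}(x)) \longrightarrow H_*(\Mg(W)) \cong M_0,
$$
where the arrow is induced by the inclusion and the isomorphism is the inverse of (\ref{Eq:retract}).

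\begin{Prop}
\label{Prop:sp}
The map $\mathrm{sp}_x$ is an injective homomorphism of $U_q$-modules.
\end{Prop}

\begin{proof}
Let $\cL := \pi_* \mathbb{D}$, where $\mathbb{D}$ is the dualizing complex of $\Mg(W)$.
On each component, $\mathbb{D}$ is a shift of the constant sheaf.
Let $i_x$ be the inclusion of the point $x$.
For any constructible complex $\mathcal{F}$ on $\Mg_0(W)$,
the adjunction morphism $i_{x!} i_x^! \to \mathrm{id}$ gives a map
\begin{equation}
\label{Eq:kappa}
\kappa_x(\mathcal{F}) : H^*(i_x^! \mathcal{F}) \to H_c^*(\Mg_0(W), \mathcal{F}),
\end{equation}
which is natural in $\mathcal{F}$.
By base change, $\kappa_x(\cL)$ is the map $H_*(\pi^{-1}(x)) \to H_*(\Mg(W))$ induced by the inclusion.
Thus $\mathrm{sp}_x = \kappa_0(\cL)^{-1} \circ \kappa_x(\cL)$.
By naturality, this map commutes with the action of $\Ext^*(\cL, \cL)$.
There is an algebra isomorphism $\Ext^*(\cL,\cL) \cong H^{\mathrm{BM}}_*(Z)$
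which identifies the action on $H^*(i_x^! \cL)$ with the convolution action on $M_x$
\cite[Theorem 8.6.7 and Proposition 8.6.16]{CG97}.
Hence $\mathrm{sp}_x$ is a $U_q$-homomorphism.

Suppose that its kernel is non-zero.
Then the kernel contains a joint eigenvector $v$ of the commutative algebra $U_q^0$.
By (\ref{Eq:lweight}), we have $v \in H_*(F)$, where $F = \pi^{-1}(x) \cap \Mg(V,W)$ for some $V$.
Choose a point $p \in F$.
Its class $[p] \in H_0(F)$ is an eigenvector with the same character as $v$.
The point $x$ lies in some stratum, so $M_x$ is a local Weyl module by Corollary~\ref{Cor:fiber}.
Theorem~\ref{Thm:eigen}~(1) then shows that $v$ is a non-zero multiple of $[p]$.
But the class of a point is non-zero in $H_0(\Mg(W))$. This is a contradiction.
\end{proof}

\begin{Thm}
\label{Thm:main}
Let $m' \in \cM^+$.
The space $\Hom_{U_q}(\Delta(m'), \Delta(m))$ is one-dimensional if $m' \le m$, and is zero otherwise.
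Its non-zero elements are injective.
\end{Thm}

\begin{proof}
A homomorphism is determined by the image of the generator of $\Delta(m')$,
on which $U_q^0$ acts by $\chi_{m'}$.
By Theorem~\ref{Thm:eigen}~(1), the space of homomorphisms has dimension at most one.
It is zero unless $m'$ is an $\ell$-weight of $\Delta(m)$, which requires $m' \le m$.

Conversely, assume that $m' \le m$. By Proposition~\ref{Prop:regular}, there is a point $x \in \OO_{m'}$.
By Corollary~\ref{Cor:fiber} and Proposition~\ref{Prop:sp}, the map
$$
\Delta(m') \cong M_x \xrightarrow{\ \mathrm{sp}_x\ } M_0 \cong \Delta(m)
$$
is an injective homomorphism. It spans the space of homomorphisms.
\end{proof}

\begin{Cor}
\label{Cor:linkage}
For $m' \in \cM^+$, the following conditions are equivalent:
\begin{enumerate}
\item $m' \le m$;
\item $\Delta(m)$ has a submodule isomorphic to $\Delta(m')$;
\item $L(m')$ is a composition factor of $\Delta(m)$;
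\item $m'$ is an $\ell$-weight of $\Delta(m)$.
\end{enumerate}
The submodule in (2) is unique.
\end{Cor}

\begin{proof}
Theorem~\ref{Thm:main} gives (1) $\Rightarrow$ (2) and the uniqueness.
The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) $\Rightarrow$ (1) are immediate.
\end{proof}

\begin{Rem}
\label{Rem:B2}
Theorem~\ref{Thm:main} does not hold in type $\mathsf{B}_2$.
Let $1$ be the long node and $2$ the short node. In this case the order is defined by
$$
A_{1,a} = Y_{1,aq^2} Y_{1,aq^{-2}} Y_{2,aq}^{-1} Y_{2,aq^{-1}}^{-1}, \qquad
A_{2,a} = Y_{2,aq} Y_{2,aq^{-1}} Y_{1,a}^{-1}.
$$
For $m = Y_{1,q^2} Y_{1,q^{-2}}$, we have $m' := m A_{1,1}^{-1} A_{2,1}^{-1} = Y_{1,1} \le m$.
Over $U_q(\g)$, the module $\Delta(m')$ is the $5$-dimensional vector representation
and $\Delta(m)$ is its tensor square.
The simple summands of the latter have dimensions $14$, $10$ and $1$.
Hence there is no non-zero homomorphism $\Delta(m') \to \Delta(m)$.
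\end{Rem}

\subsection{The socle}

We call a dominant monomial minimal if it is a minimal element of $(\cM^+, \le)$.

\begin{Lem}
\label{Lem:closure}
Let $n, n' \le m$ be dominant. The stratum $\OO_n$ is irreducible.
Its closure contains $\OO_{n'}$ if $n \le n'$, and is disjoint from $\OO_{n'}$ otherwise.
\end{Lem}

\begin{proof}
Write $n = Y^W A^{-V}$.
By Propositions~\ref{Prop:Kirwan} and~\ref{Prop:regular},
the regular points form a dense open subset of the irreducible variety $\Mg(V,W)$.
Hence $\OO_n$ is irreducible, and its closure is $\pi(\Mg(V,W))$ because $\pi$ is proper.
By (\ref{Eq:lweight}), a point $x \in \OO_{n'}$ lies in this image
if and only if $n$ is an $\ell$-weight of $M_x \cong \Delta(n')$.
By Corollary~\ref{Cor:linkage}, this means that $n \le n'$.
\end{proof}

\begin{Cor}
\label{Cor:socle}
We have
$$
\soc \Delta(m) \cong \bigoplus_{n} \Delta(n),
$$
where $n$ runs over the minimal dominant monomials with $n \le m$.
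The summands are simple and pairwise non-isomorphic.
They correspond bijectively to the irreducible components of $\Mg_0(W)$.
\end{Cor}

\begin{proof}
Since $\dim \Delta(n)_n = 1$, Corollary~\ref{Cor:linkage} shows that
$\Delta(n)$ is simple if and only if $n$ is minimal.
Suppose that $L(n)$ is a submodule of $\Delta(m)$.
The composition $\Delta(n) \to L(n) \to \Delta(m)$ is non-zero,
so it is injective by Theorem~\ref{Thm:main}.
Hence $\Delta(n) = L(n)$, the monomial $n$ is minimal, and $n \le m$.
Conversely, for each such $n$ we have $\dim \Hom_{U_q}(L(n), \Delta(m)) = 1$ by Theorem~\ref{Thm:main}.
The last assertion follows from Lemma~\ref{Lem:closure}.
\end{proof}

\begin{Ex}
For $\g = \mathfrak{sl}_2$ and $m = Y_{1,1} Y_{1,q^2} Y_{1,q^4}$,
the socle of $\Delta(m)$ is $L(Y_{1,1}) \oplus L(Y_{1,q^4})$.

Let $\g$ be of type $\mathsf{D}_4$ with trivalent node $2$, and let $m = Y_{2,1} Y_{2,q^4}$.
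The dominant monomials smaller than $m$ are $Y_{j,q} Y_{j,q^3}$ for $j = 1,3,4$, and $Y_{2,q^2}$.
We obtain three chains
$$
\Delta(Y_{2,q^2}) \subset \Delta(Y_{j,q} Y_{j,q^3}) \subset \Delta(m)
$$
of modules of dimensions $29$, $64$ and $841$.
They share their first term, which is the socle of $\Delta(m)$.
\end{Ex}

\subsection{Intersection cohomology and Dynkin quivers}

For a dominant monomial $n \le m$, let $\IC_n$ be the intersection cohomology complex
of $\overline{\OO}_n$ with constant coefficients.
We normalize it so that its restriction to $\OO_n$ is in degree zero, and we put
$$
P_{m,n}(t) := \sum_k t^k \dim H^k(i_0^* \IC_n).
$$
Up to normalization, these are Nakajima's analogues of the Kazhdan-Lusztig polynomials \cite{Nak04}.
By Theorem~\ref{Thm:slice}, the Poincar\'e polynomial of the stalk of $\IC_n$
at a point of $\OO_{m'}$ is $P_{m',n}(t)$ whenever $n \le m' \le m$.

\begin{Thm}
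\label{Thm:mono}
For dominant monomials $n \le m' \le m$,
the polynomial $P_{m,n}(t) - P_{m',n}(t)$ has non-negative coefficients.
\end{Thm}

\begin{proof}
Write $n = Y^W A^{-V}$.
The morphism $\Mg(V,W) \to \overline{\OO}_n$ is a resolution of singularities.
By the decomposition theorem, a shift of $\IC_n$ is a direct summand of $\cL$.
Let $x \in \OO_{m'}$. The map $\kappa_x(\cL)$ of (\ref{Eq:kappa}) is injective
by Proposition~\ref{Prop:sp}, and $\kappa_0(\cL)$ is bijective.
Both properties pass to direct summands.
By Verdier duality, we obtain restriction maps of graded vector spaces
$$
H^*(i_0^* \IC_n) \xleftarrow{\ \cong\ } H^*(\Mg_0(W), \IC_n) \longrightarrow H^*(i_x^* \IC_n),
$$
of which the second is surjective.
\end{proof}

Finally, let $Q$ be a quiver whose underlying graph is the Dynkin diagram of $\g$.
After the choice of a height function, Hernandez-Leclerc \cite{HL15} attach a variable $Y_{i,q^p}$
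to each indecomposable representation of $Q$,
where $(i,p)$ is its position in the Auslander-Reiten quiver.
Taking the product over the indecomposable summands,
we obtain a dominant monomial $m_X$ for each representation $X$.
Let $E_{\mathbf{d}}$ be the vector space of representations of $Q$ of dimension vector $\mathbf{d}$,
and let $S$ be the semisimple representation of this dimension vector.

\begin{Thm}[Hernandez-Leclerc {\cite[Section 9]{HL15}}]
\label{Thm:HL}
If $Y^W = m_S$, there is an isomorphism $\Mg_0(W) \cong E_{\mathbf{d}}$
which identifies the strata with the orbits of isomorphic representations.
The orbit of $X$ corresponds to $\OO_{m_X}$.
\end{Thm}

We say that $X$ degenerates to $X'$ if the orbit closure of $X$ contains $X'$.

\begin{Cor}
\label{Cor:Dynkin}
Let $X$ and $X'$ be representations of $Q$ of dimension vector $\mathbf{d}$.
\begin{enumerate}
\item The module $\Delta(m_X)$ embeds in $\Delta(m_{X'})$ if and only if $X$ degenerates to $X'$.
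\item The socle of $\Delta(m_X)$ is simple. It is isomorphic to $L(m_G)$,
where $G$ is the representation whose orbit is dense in $E_{\mathbf{d}}$.
\item Let $\IC$ be the intersection cohomology complex of an orbit closure in $E_{\mathbf{d}}$.
If $X$ degenerates to $X'$, then $\dim H^k(i_X^* \IC) \le \dim H^k(i_{X'}^* \IC)$ for all $k$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:HL} and Lemma~\ref{Lem:closure},
the representation $X$ degenerates to $X'$ if and only if $m_X \le m_{X'}$.
Thus (1) follows from Theorem~\ref{Thm:main}.

Since $E_{\mathbf{d}}$ is irreducible, Corollary~\ref{Cor:socle} shows that
the socle of $\Delta(m_S)$ is $L(m_G)$.
The module $\Delta(m_X)$ is a non-zero submodule of $\Delta(m_S)$, so it has the same socle.
This proves (2).

Assertion (3) is trivial if $X$ lies outside the support of $\IC$.
Otherwise it is Theorem~\ref{Thm:mono} for the monomials $n \le m_X \le m_{X'}$,
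where $n$ labels the dense orbit in the support.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG71}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand.
\newblock Structure of representations generated by vectors of highest weight.
\newblock {\em Funct. Anal. Appl.}, 5:1--8, 1971.

\bibitem{BM01}
T.~Braden and R.~MacPherson.
\newblock From moment graphs to intersection cohomology.
\newblock {\em Math. Ann.}, 321(3):533--551, 2001.

\bibitem{BC25}
M.~Brito and V.~Chari.
\newblock On dominant $\ell$-weights and maps between {W}eyl modules for quantum affine $A_n$.
\newblock Preprint, 2025.

\bibitem{CEFF22}
G.~Cerulli~Irelli, F.~Esposito, X.~Fang, and G.~Fourier.
\newblock Specialization map for quiver {G}rassmannians.
\newblock Preprint, 2022.

\bibitem{CM05}
V.~Chari and A.~Moura.
\newblock Characters and blocks for finite-dimensional representations of quantum affine algebras.
\newblock {\em Int. Math. Res. Not.}, 2005(5):257--298, 2005.

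\bibitem{CP01}
V.~Chari and A.~Pressley.
\newblock Weyl modules for classical and quantum affine algebras.
\newblock {\em Represent. Theory}, 5:191--223, 2001.

\bibitem{CG97}
N.~Chriss and V.~Ginzburg.
\newblock {\em Representation theory and complex geometry}.
\newblock Birkh\"auser, Boston, 1997.

\bibitem{FR99}
E.~Frenkel and N.~Reshetikhin.
\newblock The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras.
\newblock {\em Contemp. Math.}, 248:163--205, 1999.

\bibitem{HL15}
D.~Hernandez and B.~Leclerc.
\newblock Quantum {G}rothendieck rings and derived {H}all algebras.
\newblock {\em J. Reine Angew. Math.}, 701:77--126, 2015.

\bibitem{Irv88}
R.~S. Irving.
\newblock The socle filtration of a {V}erma module.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 21(1):47--65, 1988.

\bibitem{KTWWY19}
J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes, and O.~Yacobi.
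\newblock Highest weights for truncated shifted {Y}angians and product monomial crystals.
\newblock {\em J. Comb. Algebra}, 3(3):237--303, 2019.

\bibitem{KQ14}
Y.~Kimura and F.~Qin.
\newblock Graded quiver varieties, quantum cluster algebras and dual canonical basis.
\newblock {\em Adv. Math.}, 262:261--312, 2014.

\bibitem{MN18}
K.~McGerty and T.~Nevins.
\newblock Kirwan surjectivity for quiver varieties.
\newblock {\em Invent. Math.}, 212(1):161--187, 2018.

\bibitem{MTV09}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock Schubert calculus and representations of the general linear group.
\newblock {\em J. Amer. Math. Soc.}, 22(4):909--940, 2009.

\bibitem{Nak01}
H.~Nakajima.
\newblock Quiver varieties and finite-dimensional representations of quantum affine algebras.
\newblock {\em J. Amer. Math. Soc.}, 14(1):145--238, 2001.

\bibitem{Nak04}
H.~Nakajima.
\newblock Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras.
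\newblock {\em Ann. of Math. (2)}, 160(3):1057--1097, 2004.

\bibitem{Sol23}
M.~Solleveld.
\newblock On submodules of standard modules.
\newblock Preprint, arXiv:2309.10401.

\bibitem{VV02}
M.~Varagnolo and E.~Vasserot.
\newblock Standard modules of quantum affine algebras.
\newblock {\em Duke Math. J.}, 111(3):509--533, 2002.

\bibitem{Ver68}
D.-N. Verma.
\newblock Structure of certain induced representations of complex semisimple {L}ie algebras.
\newblock {\em Bull. Amer. Math. Soc.}, 74:160--166, 1968.

\end{thebibliography}
\end{document}
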